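\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\T}{{\mathcal T}}

\begin{document}

\title{The largest shadow of an antichain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The shadow of a family of sets consists of the sets obtained by deleting one element from a member. How much of the $n$-cube can the shadow of an antichain cover? Work of F\"uredi--Kahn--Kleitman and of Kostochka from around 1990 places the answer between $10\%$ and $72.5\%$. We prove that for large $n$ it lies between $34\%$ and $40\%$.

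The upper bound compares the uniform maximal chain with a Markov chain that is forced to land on the antichain. The lower bound uses a random up-set whose generators take effect on different layers according to a monotone queue. The exact asymptotic constant is not determined.
\end{abstract}
\maketitle

\section{Introduction}

The \emph{Boolean lattice} $2^{[n]}$ consists of the subsets of $[n]=\{1,\dots,n\}$, ordered by inclusion. Its $k$th \emph{layer} is the family of sets of size $k$. An \emph{antichain} is a family $A\subset 2^{[n]}$ in which no member contains another, and its \emph{shadow} is
$$\partial A:=\{z\setminus\{i\}: z\in A,\ i\in z\}.$$
We study the quantity
$$s(n):=\max\{|\partial A|: A\subset 2^{[n]}\text{ is an antichain}\}.$$

By Sperner's theorem \cite{sperner}, an antichain has $O(2^n/\sqrt n)$ members. Engel and Zuev conjectured the same bound for its shadow, and Kospanov disproved this; see \cite{fkk} for the history. F\"uredi, Kahn and Kleitman \cite{fkk} then showed that $s(n)>0.1\cdot 2^n$ for large $n$ (see also Chukhrov \cite{chukhrov}), and asked whether almost all of the cube could be covered. Kostochka \cite{kos1,kos2} proved that it cannot. What remains is to find the proportion that can be covered.

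Our first result, proven in Section \ref{upper-sec}, is the following.

\begin{theorem}[Upper bound]\label{upper}
For all sufficiently large $n$, one has $s(n)\le 0.4\cdot 2^n$.
\end{theorem}

The best earlier upper bound known to us is Kostochka's $0.725\cdot 2^n$. In Section \ref{lower-sec} we show that Theorem \ref{upper} is within a factor $1.18$ of the truth.

\begin{theorem}[Lower bound]\label{lower}
For all sufficiently large $n$, one has $s(n)\ge 0.34\cdot 2^n$.
\end{theorem}

These two theorems fall short of a complete solution: we do not determine $\lim s(n)/2^n$, or prove that it exists.

The proof of Theorem \ref{upper} also gives a non-asymptotic inequality of LYM type, which we present in Section \ref{lym-sec}.

\begin{theorem}[LYM inequality for shadows]\label{lym}
If all members of an antichain $A\subset 2^{[n]}$ have size at least $\ell\ge1$, then
$$\sum_{x\in\partial A}\binom{n}{|x|}^{-1}\le 1+\frac{n+1}{\sqrt{2e\ell}}.$$
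\end{theorem}

One consequence is that Hamming balls of radius one with pairwise incomparable centers cover less than $78\%$ of the cube for large $n$; see Remark \ref{balls}.

\subsection{Methods of proof}

Let $U$ be the up-set generated by $A$. Each time a maximal chain visits $\partial A$, it acquires an element whose addition at any later time would put the chain in $U$. A random chain therefore cannot visit $\partial A$ too often before it enters $U$. This observation alone is wasteful, and we gain a factor of $e$ by running a second chain downward inside $U$ until it is absorbed in $A$.

The second step is a weighted form of Lubell's argument \cite{lubell}. The technique of bounding a sum over an antichain by the hitting probabilities of a non-uniform Markov chain is developed, for the divisibility poset, in \cite[\S2]{mangoldt}. The statistic $W$ that governs our chain is the one in the Ahlswede--Zhang identity \cite{az}.

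For the lower bound we generate an up-set by random sets of size about $\sqrt n$, a familiar device (cf.\ \cite{fkk,talagrand}), and allow each generator to act only from some layer onward. If these layers are prescribed in advance, then the number of generators available to cover a given set is approximately Poisson, so some sets are missed and others are covered repeatedly. We avoid this loss by letting the layer depend on the position of the generator in a queue.

\subsection{Notation}

Asymptotic notation refers to $n\to\infty$, and implied constants are absolute. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, $1_E$ for the indicator of an event $E$, and $u_+:=\max(u,0)$. Put
$$\kappa:=\frac e2,\qquad \delta:=\frac{2}{\sqrt n},\qquad t_k:=\Big(k-\frac n2\Big)\delta .$$
We use the de Moivre--Laplace theorem in the form
\begin{equation}\label{llt}
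\sum_{k=0}^n\Big|2^{-n}\binom nk-\delta\varphi(t_k)\Big|=o(1).
\end{equation}

\section{Random chains in the Boolean lattice}\label{chain-sec}

Throughout this section, $A$ is a non-empty antichain whose members have size at least $\ell\ge1$, and $U$ is the family of sets containing a member of $A$. Let
$$\emptyset=X_0\subset X_1\subset\dots\subset X_n=[n]$$
be a uniformly random maximal chain, and define
$$D:=\min\{k:X_k\in U\},\qquad J:=\{j:X_j\in\partial A\},\qquad N_k:=|\{j\in J:j<k\}|.$$
As $A$ is an antichain, $\partial A$ is disjoint from $U$, so $J\subset\{0,\dots,D-1\}$. Let $B$ be the event that the chain meets $A$, or equivalently that $X_D\in A$.

\begin{definition}[Pivotal elements]
An element $i$ of a set $z\in U$ is \emph{pivotal} for $z$ if $z\setminus\{i\}\notin U$. We write $W(z)$ for the number of such elements.
\end{definition}

Note that $W(z)=|z|$ exactly when $z\in A$. Also, a pivotal element of $z$ belongs to every member of $A$ contained in $z$.

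\subsection{Moving down}

\begin{lemma}[Absorption identity]\label{down}
For $1\le m\le n$,
$$\E\Big[1_B1_{D\le m}\prod_{k=D+1}^m\Big(1-\frac{W(X_k)}k\Big)^{-1}\Big]=\PP(D\le m).$$
\end{lemma}

\begin{proof}
Fix $z\in U$ of size $m$. Start at $z$, and delete a uniformly random non-pivotal element for as long as there is one. This Markov chain stays in $U$ and stops in $A$. Its trajectories are precisely the sequences $z=y_m\supset\dots\supset y_j$ with $|y_k|=k$ and $y_j\in A$, and such a trajectory has probability
$$\prod_{k=j+1}^m\frac1{k-W(y_k)}.$$
These probabilities sum to $1$.

Now condition the uniform chain on $X_m=z$. It passes through the same sequence with probability $\prod_{k=j+1}^m1/k$, and in that case $D=j$. These events partition $B$. Hence
$$\E\Big[1_B\prod_{k=D+1}^m\frac{k}{k-W(X_k)}\,\Big|\,X_m=z\Big]=1.$$
Since $D\le m$ if and only if $X_m\in U$, averaging over $X_m$ gives the claim.
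\end{proof}

\subsection{Moving up}

\begin{lemma}[Insertion inequality]\label{up}
For $0\le k<n$,
$$\E[N_k1_{D>k}]\le(n-k)\,\E\Big[1_B1_{D\le k}\frac{W(X_{k+1})}{D}\Big].$$
\end{lemma}

\begin{proof}
For each $x\in\partial A$, choose $i(x)\notin x$ with $x\cup\{i(x)\}\in A$. We view initial segments of maximal chains as words with distinct letters from $[n]$.

Consider a pair $(\pi,j)$, where $\pi$ is a word of length $k$ whose set of letters is not in $U$, $j<k$, and the first $j$ letters of $\pi$ form a set $x\in\partial A$. The letter $i(x)$ cannot occur in $\pi$. Insert it after the first $j$ letters to obtain a word $\pi'$ of length $k+1$. The first $j+1$ letters of $\pi'$ form a member of $A$, and the inserted letter is pivotal for the set of letters of $\pi'$. At most one prefix of a word can form a member of $A$, so $\pi'$ determines $j$ and hence $\pi$.

There are $n-k$ times as many words of length $k+1$ as of length $k$. This injection therefore shows that
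$$\E[N_k1_{D>k}]\le(n-k)\,\PP\big(B,\ D\le k,\text{ the element of }X_D\setminus X_{D-1}\text{ is pivotal for }X_{k+1}\big).$$
Finally, condition on $X_j=y$ for some $y\in A$ of size $j\le k$, and on $X_{k+1}$. Then $D=j$, the elements of $y$ were added in uniformly random order, and they include every pivotal element of $X_{k+1}$. So the last of them is pivotal with probability $W(X_{k+1})/D$.
\end{proof}

Together the two lemmas give our main inequality.

\begin{proposition}\label{key}
For $1\le m\le n$,
\begin{equation}\label{key-eq}
e\,\E\sum_{k<\min(m,D)}N_k\le\frac{(n+1)^2}{4\ell}\,\PP(D\le m).
\end{equation}
\end{proposition}

\begin{proof}
Set
$$Y:=1_B1_{D\le m}\sum_{k=D+1}^m\frac{W(X_k)}k.$$
Sum Lemma \ref{up} over $k<m$. Since $D\ge\ell$ and $(n-k)(k+1)\le(n+1)^2/4$, we get
$$\E\sum_{k<\min(m,D)}N_k\le\frac{(n+1)^2}{4\ell}\,\E Y.$$
On the other hand, $(1-u)^{-1}\ge e^u$ for $0\le u<1$, and $e^y\ge ey$ for all $y$. Lemma \ref{down} thus gives $e\,\E Y\le\PP(D\le m)$.
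\end{proof}

\section{Preliminary estimates}

\subsection{A test function}

We will combine the inequalities \eqref{key-eq} using the continuous non-increasing function
$$R(t):=\begin{cases}
0.35,&t\le-1,\\
0.25-0.1t,&-1\le t\le-\frac12,\\
0.22-0.16t,&-\frac12\le t\le\frac12,\\
\max(0.2-0.12t,\,0.07),&t\ge\frac12.
\end{cases}$$
For real $s\le d$, define
\begin{equation}\label{psi-def}
h_d(s):=\varphi(s)-\kappa\int_s^dR(u)\,du,\qquad
\Psi(d):=R(d)+\int_{-\infty}^dh_d(s)_+\,ds.
\end{equation}

\begin{lemma}\label{test}
For every real $d$, one has $\Psi(d)\le0.3999$.
\end{lemma}

\begin{proof}
Suppose first that $-1\le d\le2$. The function $\kappa R(s)-s\varphi(s)$, which is the derivative of $h_d$, is positive for $s\le0$, decreasing on $[0,1]$, and negative on $[1,2]$. So $h_d$ is unimodal. As $h_d(-\infty)=-\infty$ and $h_d(d)>0$, it has a unique zero $a(d)<d$ and is positive on $(a(d),d]$. It follows that
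$$\Psi(d)=F(a(d),d)=\max_aF(a,d),$$
where
$$F(a,d):=R(d)+\Phi(d)-\Phi(a)-\kappa\int_a^d(u-a)R(u)\,du$$
for $a\le d$, and $F(a,d):=R(d)$ for $a>d$. The last integral is a piecewise cubic polynomial. Direct evaluation gives the following table, in which $a(d)$ is rounded to two places and $\Psi(d)$ is rounded up.
$$\begin{array}{c|ccccccc}
d&-1&-0.75&-0.5&-0.25&0&0.25&0.5\\\hline
a(d)&-1.34&-1.18&-1.03&-0.90&-0.78&-0.67&-0.59\\
\Psi(d)&0.3911&0.3902&0.3964&0.3936&0.3945&0.3956&0.3940
\end{array}$$
$$\begin{array}{c|cccccc}
d&0.75&1&1.25&1.5&1.75&2\\\hline
a(d)&-0.52&-0.46&-0.42&-0.37&-0.33&-0.28\\
\Psi(d)&0.3960&0.3901&0.3951&0.3918&0.3716&0.3371
\end{array}$$

To interpolate, let $I$ be the interval between two consecutive tabulated values of $d$. The function $R$ is convex on $I$. For $d>a$, away from the corners of $R$,
$$\frac{\partial^2}{\partial d^2}\big(F(a,d)-R(d)\big)
=-d\varphi(d)-\kappa R(d)-\kappa(d-a)R'(d)\ge-0.44.$$
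Here we used that $R'\le0$, and that $d\varphi(d)+\kappa R(d)$ is at most $0.31$, $0.41$, $0.40$, $0.44$ on the intervals $[-1,-\frac12]$, $[-\frac12,0]$, $[0,\frac12]$, $[\frac12,2]$ respectively. The first derivative of $F(a,d)-R(d)$ in $d$ is continuous except for an upward jump at $d=a$. Thus $F(a,d)+0.22d^2$ is convex on $I$ for each $a$, and hence so is $\Psi(d)+0.22d^2$. Since $I$ has length $1/4$,
$$\Psi(d)\le0.3964+\frac{0.22}{64}<0.3999\qquad(-1\le d\le2).$$

If $d\le-1$ and $v\ge0$, then $h_d(d-v)=\varphi(d-v)-0.35\kappa v$ increases with $d$. So $\Psi(d)\le\Psi(-1)$ in this range.

Finally, let $d>2$, and let $\theta$ be the measure of $\{s\le2:h_d(s)>0\}$. For $s\le 2$ we have $h_d(s)=h_2(s)-0.07\kappa(d-2)$. If $\theta\ge0.6$, this gives
$$\Psi(d)\le\Psi(2)+(d-2)\big(\varphi(2)-0.07\kappa\theta\big)\le\Psi(2).$$
If $\theta<0.6$, then $\Psi(d)\le0.07+0.6\varphi(0)+1-\Phi(2)<0.34$.
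\end{proof}

\subsection{A Gaussian integral}

The next estimate is needed for Theorem \ref{lower}.

\begin{lemma}\label{integral}
Let $H(\tau):=\frac29(e^{3\tau/2}-1)$. Then
$$\int_0^2\varphi(\tau-0.6)\,e^{-H(\tau)}\,d\tau>0.34.$$
\end{lemma}

\begin{proof}
The values of the integrand at $\tau=0,\frac14,\dots,2$ exceed
$$0.333,\ 0.339,\ 0.309,\ 0.248,\ 0.169,\ 0.094,\ 0.040,\ 0.011,\ 0.002.$$
The integrand is log-concave. So if it exceeds $\alpha$ and $\beta$ at the two ends of an interval, its mean on that interval is at least $(\alpha-\beta)/\log(\alpha/\beta)$. The eight logarithmic means obtained from this list have sum greater than $1.361$, and $1.361/4>0.34$.
\end{proof}

\section{The upper bound}\label{upper-sec}

We now prove Theorem \ref{upper}. Let $A$ be an antichain. Removing its members of size less than $\ell:=\lceil n/2-n^{2/3}\rceil$ changes $|\partial A|$ by $o(2^n)$. We may therefore assume that we are in the setting of Section \ref{chain-sec}, with
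$$\frac{(n+1)^2}{4\ell}=\frac{2+o(1)}{\delta^2}.$$
All error terms below are uniform in $A$.

Write $R_k:=R(t_k)$. Multiply \eqref{key-eq} by $R_{m-1}-R_m$ for $1\le m<n$, and by $R_{n-1}$ for $m=n$. These weights are non-negative, and those with $m>k$ sum to $R_k$. Adding the resulting inequalities gives
\begin{equation}\label{weighted}
\kappa\delta^2\,\E\sum_{k<D}N_kR_k\le\E R_{D-1}+o(1).
\end{equation}
Since $X_j$ is uniform on its layer, \eqref{llt} gives
$$\frac{|\partial A|}{2^n}=\E\sum_{j\in J}2^{-n}\binom nj=\E\sum_{j\in J}\delta\varphi(t_j)+o(1).$$
Combining this with \eqref{weighted} and expanding the definition of $N_k$, we obtain
\begin{equation}\label{combined}
\frac{|\partial A|}{2^n}\le\E\Big[R_{D-1}+\delta\sum_{j\in J}\Big(\varphi(t_j)-\kappa\delta\sum_{j<k<D}R_k\Big)\Big]+o(1).
\end{equation}

Fix a realization of the chain and put $d:=t_{D-1}$. As $R$ is bounded and monotone, the expression in parentheses is $h_d(t_j)+O(\delta)$. Since $h_d(s)\le0.4-0.07\kappa(d-s)$, this is negative when $d-t_j>5$ and $n$ is large. The functions $h_d$ are uniformly Lipschitz, so a Riemann sum comparison on $[d-5,d]$ bounds the expression in square brackets by
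$$R(d)+\int_{d-5}^dh_d(s)_+\,ds+O(\delta)\le\Psi(d)+O(\delta).$$
By Lemma \ref{test} and \eqref{combined}, $|\partial A|\le(0.3999+o(1))2^n$. This proves Theorem \ref{upper}.

\section{An LYM inequality for shadows}\label{lym-sec}

To prove Theorem \ref{lym}, we may assume that $A$ is non-empty. The sum to be estimated is $\lambda:=\E|J|$. We have
$$\sum_{k<D}N_k\ge\sum_{k\in J}N_k=\binom{|J|}2.$$
By Jensen's inequality and the case $m=n$ of Proposition \ref{key},
$$\lambda(\lambda-1)\le\frac{(n+1)^2}{2e\ell},$$
and the theorem follows.

\begin{remark}\label{balls}
A family $S$ with $\sum_{x\in S}\binom n{|x|}^{-1}\le\lambda$ is no larger than the union of the $\lceil\lambda\rceil$ largest layers. Discard the members of $A$ whose size differs from $n/2$ by more than $n^{2/3}$. Theorem \ref{lym} then gives
$$s(n)\le\big(2\Phi(e^{-1/2})-1+o(1)\big)2^n<0.456\cdot2^n$$
for large $n$, without any use of Lemma \ref{test}. Applying Theorem \ref{lym} also to the complements of the members of $A$, we see that the number of sets within Hamming distance one of $A$ is at most $(2\Phi(2e^{-1/2})-1+o(1))2^n<0.78\cdot2^n$.
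\end{remark}

\section{The lower bound}\label{lower-sec}

In this section we prove Theorem \ref{lower}.

\subsection{Construction of the antichain}

Set
$$r:=\lfloor\tfrac32\sqrt n\rfloor,\qquad L:=\lfloor n^{1/5}\rfloor,\qquad
\ell_q:=\lfloor\tfrac n2-0.3\sqrt n\rfloor+qL\quad(0\le q\le 2\sqrt n/L).$$
For each such integer $q$, form a random family $\T_q$ by including each $r$-subset of $[n]$ with probability
$$p_q:=\frac{L+L^{2/3}}{(n-\ell_q)\binom{\ell_q}{r-1}},$$
all choices being independent. Fix a linear order $\prec$ on the $r$-subsets of $[n]$. For $z\subset[n]$ and $T\in\T_q$, define the \emph{queue position}
$$\rho_q(z,T):=|\{T'\in\T_q:T'\prec T,\ |T'\setminus z|\le1\}|.$$
Let $U$ consist of those $z$ for which there are $q$ and $T\in\T_q$ with
\begin{equation}\label{U-def}
T\subset z,\qquad|z|>\ell_q,\qquad|z|+\rho_q(z,T)\ge\ell_q+L.
\end{equation}
Since $\rho_q(z,T)$ is non-decreasing in $z$, the family $U$ is an up-set. Let $A$ be the antichain of its minimal members.

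\begin{lemma}[Covering criterion]\label{cover}
Suppose that $\ell_q\le|x|<\ell_q+L$ and that the following hold.
\begin{itemize}
\item[(i)] No member of $\T_0\cup\dots\cup\T_q$ is contained in $x$.
\item[(ii)] At least $L$ sets $T\in\T_q$ satisfy $|T\setminus x|=1$.
\item[(iii)] Whenever $T\in\T_q$ and $T\setminus x=\{i\}$, there is no pair $(q',T')\ne(q,T)$ with $q'\le q$, $T'\in\T_{q'}$ and $T'\setminus x=\{i\}$, and there is no $T'\in\T_q$ with $i\in T'$ and $|T'\setminus x|=2$.
\end{itemize}
Then $x\in\partial A$.
\end{lemma}

\begin{proof}
Let $b:=\ell_q+L-|x|-1$, so that $0\le b<L$. Among the sets in (ii), let $T$ be the one with exactly $b$ predecessors. Write $T\setminus x=\{i\}$ and $z:=x\cup\{i\}$. By (i) and (iii), the sets $T'\in\T_q$ with $|T'\setminus z|\le1$ are exactly those with $|T'\setminus x|=1$. Hence $\rho_q(z,T)=b$. So \eqref{U-def} holds, with equality in its last condition, and $z\in U$.

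Suppose that a proper subset $z'$ of $z$ lies in $U$, as witnessed by a pair $(q',T')$. Then $\ell_{q'}<|z'|<\ell_q+L$, so $q'\le q$. Since $T'\subset z$, conditions (i) and (iii) force $(q',T')=(q,T)$. But
$$|z'|+\rho_q(z',T)<|z|+\rho_q(z,T)=\ell_q+L,$$
a contradiction. Thus $z\in A$.
\end{proof}

\subsection{Conclusion of the argument}

Fix a set $x$ of size $k$ with $\tau:=t_k+0.6\in[0,2]$, and choose $q$ with $\ell_q\le k<\ell_q+L$. The estimates below are uniform in $x$. For $q'\le q$,
\begin{equation}\label{ratio}
\frac{\binom kr}{\binom{\ell_{q'}}r}=\prod_{j=\ell_{q'}+1}^k\frac j{j-r}
=\exp\Big((k-\ell_{q'})\Big(\frac{2r}n+O\Big(\frac1n\Big)\Big)\Big)
=(1+o(1))e^{\frac32(t_k-t_{\ell_{q'}})},
\end{equation}
and the same holds with $r-1$ in place of $r$. Also,
$$p_{q'}\binom{\ell_{q'}}r=\frac{(L+L^{2/3})(\ell_{q'}-r+1)}{r(n-\ell_{q'})}=(1+o(1))\frac{L\delta}3.$$
The points $t_{\ell_{q'}}$ have spacing $L\delta=o(1)$, so
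$$\sum_{q'\le q}p_{q'}\binom kr=\frac13\int_0^\tau e^{3v/2}\,dv+o(1)=H(\tau)+o(1).$$
As the $p_{q'}$ tend to zero uniformly, condition (i) holds with probability $e^{-H(\tau)}+o(1)$.

The number of sets counted in (ii) is binomial. By the middle expression in \eqref{ratio}, its mean is
$$p_q(n-k)\binom k{r-1}=(L+L^{2/3})\big(1+O(L/\sqrt n)\big)=L+L^{2/3}+o(1).$$
Chebyshev's inequality shows that (ii) fails with probability $O(L^{-1/3})$.

For a fixed $i\notin x$, the expected number of obstructions of the two kinds listed in (iii) is at most
$$\sum_{q'\le q}p_{q'}\binom k{r-1}+p_q(n-k)\binom k{r-2}
=O\Big(\frac{\sqrt n}L\cdot\frac Ln\Big)+O\Big(\frac{Lr}n\Big)=O\Big(\frac L{\sqrt n}\Big).$$
The expected number of $T\in\T_q$ with $|T\setminus x|=1$ is $O(L)$, and distinct pairs $(q',T')$ are selected independently. By the union bound, (iii) fails with probability $O(L^2/\sqrt n)=o(1)$.

Lemma \ref{cover} now gives $\PP(x\in\partial A)\ge e^{-H(\tau)}-o(1)$. Summing over $x$ and using \eqref{llt}, we find that
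$$\frac{\E|\partial A|}{2^n}\ge\int_0^2\varphi(\tau-0.6)e^{-H(\tau)}\,d\tau-o(1).$$
Theorem \ref{lower} follows from Lemma \ref{integral}.

\section{Discussion}

\subsection{Other test functions}

A better choice of $R$ cannot close the gap. Let $d$ be random, with $\PP(d>\tau-0.7)=e^{-\kappa\tau^2/2}$ for $\tau\ge0$. For every bounded non-increasing $R\ge0$,
$$\E\Big[\kappa\int_{-0.7}^d(u+0.7)R(u)\,du\Big]=\E R(d).$$
The function $\Psi$ defined from $R$ by \eqref{psi-def} therefore satisfies
$$\sup\Psi\ge\E\Psi(d)\ge\int_0^\infty\varphi(\tau-0.7)e^{-\kappa\tau^2/2}\,d\tau\approx0.382.$$

\subsection{Further questions}

The integral in Lemma \ref{integral} is approximately $0.346$, and we have not optimized the construction. For instance, the size $r$ of the generators could depend on $q$. On the other side, the inequality $e^y\ge ey$ used in Proposition \ref{key} is sharp only at $y=1$, while the variable $Y$ to which it is applied changes with $m$. We therefore expect that neither constant is optimal. Whether $s(n)/2^n$ converges, and to what value, remains open.

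\section{AI disclosure}

This paper was written by an AI system. The numerical values were obtained by direct calculation and have not been checked with software. The earlier constants and history quoted in the introduction were not rechecked against the original texts, and the text of \cite{chukhrov} was not consulted.

\end{document}
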